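\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The $n \times 1$ converse problem over finite fields: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $q=p^f\geq 4$ be a prime power. Let $N(q)$ be the least $n$ for which twists by characters of $\mathbb{F}_q^{\times}$ do not suffice to distinguish the generic representations of $GL_n(\mathbb{F}_q)$ by their gamma factors. Yun proved that $N(q) > \sqrt{q}/2$. We show that $N(q)$ lies between two absolute constant multiples of $p^{\lceil f/2 \rceil}$, so that over a prime field the range is linear in $p$. When $q$ is a sufficiently large square we show that $N(q) = \sqrt{q}+1$.
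\end{abstract}

\section{Introduction}

A converse theorem recovers a representation from the gamma factors of its twists. Jacquet conjectured that for $GL_n$ over a $p$-adic field it is enough to twist by representations of $GL_m$ with $m \leq n/2$. This was proved by Chai \cite{Chai} and Jacquet--Liu \cite{JL}, after Nien \cite{Nien14} had proved the analogue over a finite field $\mathbb{F}_q$. Over a finite field far fewer twists are often enough. Nien and Zhang (\cite{NZ}, questions 1.1 and 1.3) asked which generic representations are determined by their $n \times 1$ gamma factors alone. These gamma factors are products of Gauss sums. So the question is also whether a collection of multiplicative characters can be recovered from its twisted Gauss sums.

Nien and Zhang showed that the cuspidal representations of $GL_n(\mathbb{F}_p)$ are determined when $n \leq 5$, and they gave counterexamples for $q=3$. In an appendix to \cite{NZ}, Yun used Kloosterman sheaves to show that all generic representations are determined when
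\[
n < \frac{q-1}{2\sqrt{q}} + 1.
\]
Recently Adrian--Diamond--Kramer--Tam \cite{ADKT} treated characters of $\mathbb{F}_{p^n}^{\times}$ when $(p^n-1)/(p-1)$ is prime. As far as we know, Yun's range has not been improved, and it was not known whether the square root belongs to the problem or to the method.

In this paper we find the true range. It depends on the parity of $f$, where $q = p^f$. If $f$ is odd, the converse theorem holds up to a constant multiple of $\sqrt{pq}$, and no further. In particular over $\mathbb{F}_p$ it holds for all $n < (p-1)/2\pi$. If $q$ is a large square, it holds if and only if $n \leq \sqrt{q}$. The precise statement is theorem \ref{main}.

The proof goes as follows. A generic representation is parametrised by a multiset of $n$ roots of unity. Given two such multisets, let $s(k)$ be the difference of their $k$th power sums. The numbers $-s(k)/k$ are the coefficients of the logarithm of a power series with integral coefficients, so the first nonzero one is an algebraic integer. On the other hand, Stickelberger's theorem gives the valuations of the twisted Gauss sums. Taking their Fourier transform in the twisting character, we obtain an approximate linear relation between the numbers $s(k)/k$. When $n$ is small this relation forces the conjugates of our algebraic integer to be too small. Stickelberger's theorem was already applied to converse problems in \cite{NZ} and \cite{ADKT}. What we add is the Fourier transform and its combination with the integrality of the logarithm, which is a form of Newton's identities. The counterexamples come from the Frobenius invariance of Gauss sums and the Hasse--Davenport product formula.

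Section \ref{review} fixes notation and recalls what we need about Gauss sums. Section \ref{statement} states the main theorem. Section \ref{special} proves the lower bound for prime fields, where the argument is very short. Sections \ref{odd} and \ref{square} treat odd and even $f$. The appendix, section \ref{appendix}, derives the form of the product formula that we use.

\section{Review of Gauss sums and gamma factors} \label{review}

Fix a prime $p$ and put $q = p^f$ and $Q = q-1$. We write $e(x) = \exp(2\pi\sqrt{-1}\,x)$, and $\{x\}$ for the fractional part of $x$. Let $\psi(z) = e(Tr_{\mathbb{F}_q/\mathbb{F}_p}(z)/p)$. Let $\mathcal{A}$ be the group of elements of $\mathbb{Q}/\mathbb{Z}$ of order prime to $p$, and let $C = Q^{-1}\mathbb{Z}/\mathbb{Z} \subset \mathcal{A}$.

\begin{definition}
A \emph{parameter} of degree $n$ is a multiset $X$ of $n$ elements of $\mathcal{A}$ such that $qX = X$.
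\end{definition}

A parameter is a union of orbits under multiplication by $q$. Unions, sums and products always count multiplicities. If $X$ is a parameter and $c \in C$, then the translate $X+c$ is a parameter. For $x \in C$ and a positive integer $h$ prime to $p$ we have the parameter of degree $h$
\[
[x]_h = \{ y \in \mathcal{A} : hy = x\}.
\]

Choose a prime above $p$ in the ring of algebraic integers in $\mathbb{C}$, and identify its residue field with $\overline{\mathbb{F}}_p$. Let $ord$ be its valuation, with $ord(p)=1$, and let $\omega$ be the Teichm\"uller character. If the orbit $O$ of $x \in \mathcal{A}$ has $d$ elements, let $\chi_x$ be the character $\omega^{-(q^d-1)x}$ of $\mathbb{F}_{q^d}^{\times}$ and put
\[
\gamma(O) = -\sum_{z \in \mathbb{F}_{q^d}^{\times}} \chi_x(z)\, \psi(Tr_{\mathbb{F}_{q^d}/\mathbb{F}_q}(z)) \neq 0 .
\]
For a parameter $X$ let $\gamma(X)$ be the product of $\gamma(O)$ over the orbits in $X$. For $x \in C$ the orbit is a single point and we write $\gamma(x)$. We use the following properties.
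\begin{enumerate}
\item $\gamma(pX) = \gamma(X)$, by the substitution $z \mapsto z^p$.
\item Let $M$ be prime to $p$ with $MX = 0$. For $t \in (\mathbb{Z}/M)^{\times}$ let $\sigma_t$ be the automorphism of $\mathbb{Q}(\mu_{pM})$ which fixes $\mu_p$ and is the $t$th power on $\mu_M$. Then $\sigma_t\gamma(X) = \gamma(tX)$.
\item (Stickelberger's theorem, \cite{Washington} section 6.2.)
\[
ord\, \gamma(X) = \sum_{x \in X} \sum_{j=1}^{f} \{p^j x\}.
\]
\item (Product formula, see section \ref{appendix}.) For $x \in C$ and $h$ prime to $p$,
\[
\gamma([x]_h) = \chi_x(h)^{-1}\, \gamma(x)\, \gamma([0]_h).
\]
\end{enumerate}

By Green \cite{Green}, cuspidal representations of $GL_d(\mathbb{F}_q)$ correspond to orbits with $d$ elements. Taking cuspidal supports, irreducible generic representations of $GL_n(\mathbb{F}_q)$ correspond to parameters of degree $n$. If $\rho$ has parameter $X$ and $c \in C$, then Kondo \cite{Kondo} proves that
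\[
\sum_{g \in GL_n(\mathbb{F}_q)} \psi(tr\, g)\, \chi_c(\det g)\, \rho(g) = (-1)^n q^{n(n-1)/2}\, \gamma(X+c) \cdot id .
\]
We call the numbers $\gamma(X+c)$, for $c \in C$, the $n \times 1$ gamma factors of $\rho$. Up to passing to contragredients and to factors independent of $\rho$, they are the gamma factors of \cite{NZ}. See Nien \cite{Nien17} for the cuspidal case and Soudry--Zelingher \cite{SZ} for multiplicativity. The central character of $\rho$ is $\chi_x$, where $x \in C$ is the sum of the elements of $X$.

\section{Statement of the main theorem} \label{statement}

\begin{problem}[The $n \times 1$ converse problem]
For which $n$ are the irreducible generic representations of $GL_n(\mathbb{F}_q)$ determined by their $n \times 1$ gamma factors?
\end{problem}

Let $N(q)$ be the least $n$ for which there are distinct parameters $X$ and $Y$ of degree $n$ with $\gamma(X+c) = \gamma(Y+c)$ for all $c \in C$. Adjoining copies of $0$ to both gives such a pair in every larger degree. So the answer to the problem is ``exactly for $n < N(q)$'', and it remains to find $N(q)$.

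\begin{theorem} \label{main}
\begin{itemize}
\item[(i)] We have $N(p) \geq (p-1)/2\pi$. If $p \geq 5$, then $N(p) \leq p+7$.
\item[(ii)] If $f = 2g+1 \geq 3$, then
\[
\tfrac{1}{2}p^{g+1} - 11pf \ \leq\ N(q)\ \leq\ p^{g+1}+p^g+2.
\]
\item[(iii)] If $q = r^2$, then two distinct cuspidal representations of $GL_{r+1}(\mathbb{F}_q)$ have the same $(r+1) \times 1$ gamma factors. There is an absolute constant $r_0$ such that $N(q) = r+1$ whenever $r \geq r_0$.
\end{itemize}
In particular $N(q)/p^{\lceil f/2\rceil}$ is bounded above and below by positive absolute constants for all $q \geq 4$.
\end{theorem}

\begin{remark}
For odd $f$ we determine the order of magnitude of $N(q)$ but not its exact value. The constant $r_0$ is effective, but we have not computed it.
\end{remark}

Say that two parameters $X$ and $Y$ of the same degree are \emph{associated} if $\gamma(X+c)/\gamma(Y+c)$ is an algebraic unit for every $c \in C$. We prove all the lower bounds for distinct associated parameters. So in these ranges a generic representation is determined by the ideals that its gamma factors generate.

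\begin{corollary}
Let $F$ be a $p$-adic field with residue field $\mathbb{F}_q$, and let $2 \leq n < N(q)$. Two depth zero supercuspidal representations of $GL_n(F)$ whose twists by all characters of $F^{\times}$ have the same gamma factors are isomorphic.
\end{corollary}

\begin{proof}
They have the same central character by \cite{JNS}, corollary 2.7. So the hypothesis does not depend on the additive character, and after an unramified twist both are unitary. By section 3 of \cite{NZ}, the gamma factors of the tame twists give the $n \times 1$ gamma factors of the underlying cuspidal representations of $GL_n(\mathbb{F}_q)$. These are therefore isomorphic. Together with the central character they determine the two representations.
\end{proof}

\section{A special case} \label{special}

In this section we set up the argument and prove the lower bound for $q=p$. Let $X$ and $Y$ be distinct associated parameters of degree $n$. Fix a multiple $M$ of $Q$, prime to $p$, which kills $X$ and $Y$. By property (2), the parameters $tX$ and $tY$ are associated for every $t \in (\mathbb{Z}/M)^{\times}$. For $j \in \mathbb{Z}$ put
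\[
s(j) = \sum_{x \in X} e(jx) - \sum_{y \in Y} e(jy).
\]
Then $s(qj) = s(j)$. Replacing $(X,Y)$ by $(tX,tY)$ replaces $s(j)$ by $\sigma_t s(j) = s(tj)$.

For $z \in \mathbb{Q}(\mu_M)$ let $\|z\|^2$ be the mean of $|\sigma_t z|^2$ over $t \in (\mathbb{Z}/M)^{\times}$. Then $\|\cdot\|$ satisfies the triangle inequality. By the inequality of the arithmetic and geometric means,
\begin{equation} \label{atleastone}
\|z\| \geq 1 \quad \text{for every nonzero algebraic integer } z.
\end{equation}

Put $F_X(T) = \prod_{x \in X}(1-e(x)T)$ and define $F_Y$ in the same way. Then
\begin{equation} \label{log}
\log \frac{F_X(T)}{F_Y(T)} = -\sum_{j \geq 1} \frac{s(j)}{j}\, T^j .
\end{equation}
The \emph{leading index} of the pair is the least $k$ for which the coefficients of $T^k$ in $F_X$ and $F_Y$ differ.

\begin{lemma} \label{leading}
Let $k$ be the leading index. Then $1 \leq k \leq n$ and $s(j) = 0$ for $0<j<k$. Moreover $p \nmid k$ and $\|s(k)/k\| \geq 1$.
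\end{lemma}

\begin{proof}
We have $F_X/F_Y = 1 + uT^k + \cdots$, where $u \neq 0$ is the difference of the two coefficients. By (\ref{log}), $s(j)=0$ for $0<j<k$ and $s(k)/k = -u$. This is an algebraic integer, so (\ref{atleastone}) applies. If $p$ divided $k$, we would have $s(k) = \sigma_p s(k/p) = 0$.
\end{proof}

For real $y$ put $y^* = (\lfloor Qy \rfloor + \frac12)/Q$. Then $|y-y^*| \leq 1/2Q$, so for every integer $h$
\begin{equation} \label{rounding}
|e(hy^*) - e(hy)| \leq \pi |h|/Q .
\end{equation}
The number $e(hy^*)$ depends only on $y$ modulo $1$.

\begin{lemma} \label{fourier}
If $Q \nmid h$, then
\[
\sum_{c \in C} \{y+c\}\, e(-hc) = \frac{\sqrt{-1}}{2} \cdot \frac{e(hy^*)}{\sin(\pi h/Q)}.
\]
\end{lemma}

\begin{proof}
Let $y_0 = \lfloor Qy \rfloor/Q$ and $\zeta = e(-h/Q)$. Write $c = -y_0 + m/Q$ with $0 \leq m < Q$, so that $\{y+c\} = (y-y_0) + m/Q$. Since $\sum \zeta^m = 0$ and $\sum m\zeta^m = Q/(\zeta-1)$, the sum is $e(hy_0)/(\zeta-1)$. Finally $\zeta - 1 = -2\sqrt{-1}\, e(-h/2Q)\sin(\pi h/Q)$.
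\end{proof}

\begin{proposition} \label{primelower}
If $q=p$, then $n \geq (p-1)/2\pi$.
\end{proposition}

\begin{proof}
We may assume that $n<Q$, so that $Q$ does not divide the leading index $k$. Stickelberger's theorem gives $\sum_{x \in X}\{x+c\} = \sum_{y \in Y}\{y+c\}$ for all $c \in C$. By lemma \ref{fourier},
\[
\sum_{x \in X} e(kx^*) = \sum_{y \in Y} e(ky^*).
\]
Hence $|s(k)| \leq 2\pi nk/Q$ by (\ref{rounding}). The same holds for every pair $(tX,tY)$. Therefore $1 \leq \|s(k)/k\| \leq 2\pi n/Q$.
\end{proof}

\section{$q$ is an odd power of $p$} \label{odd}

\subsection{The approximate relation}

In this subsection $f$ is arbitrary, and $X$, $Y$ are as in section \ref{special}. Fix an integer $k$ prime to $p$ with $0<k<Q/2$. For $0 \leq i < f$ define the nonzero integer $h_i$ by
\[
h_i \equiv kp^i \pmod Q, \qquad -Q/2 < h_i \leq Q/2 .
\]

\begin{proposition} \label{relation}
We have
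\[
\Big\| \sum_{i=0}^{f-1} \frac{s(h_i p^{f-i})}{h_i} \Big\| \leq \frac{13nf}{Q}.
\]
\end{proposition}

\begin{proof}
By Stickelberger's theorem, for all $c \in C$,
\[
\sum_{i=0}^{f-1} \Big( \sum_{x \in X} \{p^{f-i}(x+c)\} - \sum_{y \in Y} \{p^{f-i}(y+c)\} \Big) = 0.
\]
Multiply by $e(-kc)$ and sum over $c$. In the $i$th term put $c' = p^{f-i}c$, so that $kc = h_ic'$. With $\theta_i = \pi h_i/Q$, lemma \ref{fourier} gives
\[
\sum_{i=0}^{f-1} \frac{1}{\sin \theta_i} \Big( \sum_{x \in X} e\big(h_i (p^{f-i}x)^*\big) - \sum_{y \in Y} e\big(h_i (p^{f-i}y)^*\big) \Big) = 0 .
\]
Since $|\theta_i| \leq \pi/2$, inequality (\ref{rounding}) shows that for any real $z$
\[
\Big| \frac{e(h_iz^*)}{\sin\theta_i} - \frac{e(h_iz)}{\theta_i} \Big| \leq \frac{\theta_i}{\sin\theta_i} + \Big| \frac{1}{\sin\theta_i} - \frac{1}{\theta_i} \Big| \leq \frac{\pi}{2} + 1 - \frac{2}{\pi} < 2 .
\]
There are $2nf$ terms, so $|\sum_i s(h_ip^{f-i})/\theta_i| \leq 4nf$. Multiply by $\pi/Q$, and apply the result to every pair $(tX,tY)$.
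\end{proof}

Let $a \geq 1$ be the number of $i$ with $0 \leq i<f$ and $kp^i \leq Q/2$. For $i<a$ we have $h_i = kp^i$, and the $i$th term in proposition \ref{relation} is $p^{-i}s(k)/k$. For $i \geq a$ write $kp^i = u_iQ + h_i$ and put
\[
v_i = k - u_ip^{f-i}.
\]
Then $v_i \neq 0$ because $p \nmid k$. We have $h_i = v_ip^i + u_i$ and $0 < u_i \leq kp^i/Q + \frac12 < 2kp^i/Q$. Hence
\begin{equation} \label{residues}
|h_i| \geq (1-2k/Q)\,|v_i|\,p^i \qquad (a \leq i < f).
\end{equation}

Put $\kappa = 2$ if $p$ is odd and $\kappa = \sqrt{3}$ if $p=2$.

\begin{lemma}
For every $j$ we have $\|s(j)\| \leq \kappa n$.
\end{lemma}

\begin{proof}
The bound $2n$ is trivial. Let $p=2$. The mean of the conjugates of a root of unity of odd order $m$ is $\mu(m)/\varphi(m) \geq -\frac12$. When we expand $\|s(j)\|^2$, the pairs in $X \times X$ and $Y \times Y$ contribute at most $2n^2$. The $2n^2$ mixed pairs contribute at most $\frac12$ each.
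\end{proof}

Write $\lambda_a = \sum_{i<a} p^{-i}$, so that $1 \leq \lambda_a < 2$. Proposition \ref{relation} and (\ref{residues}) now give
\begin{equation} \label{basic}
\lambda_a \Big\| \frac{s(k)}{k} \Big\| \leq \frac{\kappa n}{1-2k/Q} \sum_{i=a}^{f-1} \frac{1}{|v_i|p^i} + \frac{13nf}{Q}.
\end{equation}
If $2a \geq f$, then the sum is at most $\lambda_a p^{-a}$, and so
\begin{equation} \label{simple}
\Big\| \frac{s(k)}{k} \Big\| \leq \frac{\kappa n}{p^a(1-2k/Q)} + \frac{13nf}{Q}.
\end{equation}

\subsection{The lower bound}

\begin{proposition} \label{oddlower}
If $f = 2g+1 \geq 3$, then $n \geq \frac12 p^{g+1} - 11pf$.
\end{proposition}

\begin{proof}
Put $P = p^{g+1}$. We may assume that $n<P/2$. Let $k$ be the leading index. Then $2kp^g \leq (P-1)p^g \leq Q$, so $a \geq g+1$. Note that $Q-P \geq q/3$. Lemma \ref{leading} and (\ref{simple}) give
\[
1 \leq \frac{2n}{P}\Big( 1 + \frac{P}{Q-P} + \frac{13fP}{2Q} \Big) \leq \frac{2n}{P}\Big(1 + \frac{21f}{p^g}\Big).
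\]
Hence $n \geq \frac{P}{2}(1-21fp^{-g}) \geq \frac{P}{2} - 11pf$.
\end{proof}

\subsection{The upper bound}

\begin{proposition} \label{oddupper}
Let $f = 2g+1$. If $g \geq 1$, then $N(q) \leq p^{g+1}+p^g+2$. If $g=0$ and $p \geq 5$, then $N(q) \leq p+7$.
\end{proposition}

\begin{proof}
Let $h>k$ be positive integers prime to $p$ with $p^gh \equiv k \pmod Q$. For distinct $x,y \in C$ put
\[
X = [x]_h \cup [p^gy]_k, \qquad Y = [y]_h \cup [p^gx]_k .
\]
These parameters have degree $h+k$. They are distinct, since
\[
s(k) = k\big(e(p^gy) - e(p^gx)\big) \neq 0.
\]
For $z,c \in C$ we have $[z]_h + c = [z+hc]_h$, and similarly for $k$. By property (1),
\[
\gamma(p^gz + kc) = \gamma(p^g(z+hc)) = \gamma(z+hc).
\]
Also $\chi_{p^gz}(k) = \chi_z(k)$, because the image of $k$ lies in $\mathbb{F}_p$. The product formula therefore gives
\[
\frac{\gamma(X+c)}{\gamma(Y+c)} = \chi_{y-x}(h/k) \qquad \text{for all } c \in C.
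\]

If $g \geq 1$, take $h = p^{g+1}+1$ and $k = p^g+1$. Then $h/k = 1$ in $\mathbb{F}_p$, and we are done.

Let $g=0$ and $p \geq 5$. The product of $1/2$, $2/3$ and $3/4$ is a square in $\mathbb{F}_p^{\times}$, so at least one of them is a square. Choose $k \in \{2,3,4\}$ such that $(k-1)/k$ is a square, and take $h = k+p-1$ and $y-x = \frac12$. Then $\chi_{y-x}(h/k) = 1$ and $h+k \leq p+7$.
\end{proof}

Propositions \ref{primelower}, \ref{oddlower} and \ref{oddupper} prove parts (i) and (ii) of theorem \ref{main}.

\section{$q$ is a square} \label{square}

In this section $f = 2g$ and $r = p^g$.

\subsection{The upper bound}

\begin{proposition} \label{squareupper}
Let $x$ generate $C$. Then $X = [x]_{r+1}$ and $Y = rX$ are distinct, each is a single orbit, and $\gamma(X+c) = \gamma(Y+c)$ for all $c \in C$.
\end{proposition}

\begin{proof}
We have $Y = [rx]_{r+1}$ and $rx \neq x$, so $X \neq Y$. For $c \in C$ the element $(r-1)c$ is killed by $r+1$, so $X+rc = X+c$. By property (1),
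\[
\gamma(Y+c) = \gamma(r(X+rc)) = \gamma(X+rc) = \gamma(X+c).
\]
Every prime $\ell$ dividing $r+1$ divides $Q$, so the elements of $X$ have order $(r+1)Q$. For such $\ell$, the integers $(q^d-1)/Q$ and $d$ have the same $\ell$-adic valuation. (For $\ell=2$ this uses $q \equiv 1 \pmod 4$.) Hence every orbit in $X$ has $r+1$ elements. So $X$ is a single orbit, and so is $Y$.
\end{proof}

\begin{remark}
The order of magnitude in theorem \ref{main} does not change if we only compare representations with the same central character. In proposition \ref{squareupper} with $r \geq 3$, replace $X$ by $X \cup (-X)$ and $Y$ by $Y \cup (-Y)$. In proposition \ref{oddupper} with $p$ odd, take $y-x=\frac12$. For $p=2$, take the union of the examples given by $(0,y)$ and $(0,-y)$. This at most doubles the degree.
\end{remark}

\subsection{The lower bound}

Suppose that $X$ and $Y$ are distinct associated parameters of degree $n \leq r$. We derive a contradiction for large $r$. Below, $o(1)$ denotes a quantity which tends to $0$ as $r \rightarrow \infty$, uniformly in $p$, $X$ and $Y$. All implied constants are absolute. Note that $nf/Q = o(1)$.

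After cancelling common orbits we may assume that $X$ and $Y$ are disjoint. For $c \in C$, Stickelberger's theorem gives
\[
ord\,\gamma(X-c) + ord\,\gamma(-X+c) = f \cdot (n - \text{the multiplicity of $c$ in $X$}).
\]
So $c$ has the same multiplicity in $X$ and in $Y$. As they are disjoint,
\begin{equation} \label{offgrid}
X \cap C = \emptyset .
\end{equation}

\begin{lemma} \label{twovalues}
For large $r$, the leading index $k$ is $r-1$ or $r-2$.
\end{lemma}

\begin{proof}
As $p \nmid k$, we have $k \leq r-1$. Then $2kp^{g-1} \leq Q$, so $a \geq g$. If $a \geq g+1$, then (\ref{simple}) gives $1 \leq \kappa/p + o(1)$. This is impossible for large $r$, because $\kappa/p \leq \sqrt{3}/2$.

So $a = g$. Then $Q/2 < kr < Q$, whence $u_g = 1$ and $v_g = k-r$. Suppose that $k \leq r-3$. Put $w_m = v_{g+m}$ for $0 \leq m<g$. Then $|w_0| \geq 3$ and $w_m \equiv k \pmod{p^{g-m}}$. We claim that
\begin{equation} \label{claim}
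\sum_{m=0}^{g-1} \frac{1}{|w_m|p^m} \leq \lambda_g \max\Big(\frac13, \frac1p\Big) + o(1).
\end{equation}
The terms with $m>g/2$ contribute at most $2/\sqrt{r}$. So the claim is clear if $|w_m| \geq 3$ for all $m \leq g/2$. Otherwise let $m_0$ be the least $m$ with $|w_m| \leq 2$, so that $1 \leq m_0 \leq g/2$. For $m<m_0$, the integer $w_m$ is different from $w_{m_0}$ and congruent to it modulo $p^{g-m_0}$. Hence $|w_m| \geq \sqrt{r}-2$, and these terms contribute $o(1)$. The terms with $m \geq m_0$ contribute at most $\lambda_g/p$. This proves the claim.

Now (\ref{basic}) and (\ref{claim}) give
\[
1 \leq \kappa \max\Big(\frac13,\frac1p\Big) + o(1) \leq \frac{\sqrt3}{2} + o(1),
\]
which is impossible for large $r$.
\end{proof}

Near $r$ and $2r$ the approximate relation reduces to two terms.

\begin{lemma} \label{twoterm}
Let $j = \alpha r + \beta$ with $\alpha \in \{1,2\}$ and $0<|\beta| \leq 4$. Assume that $p \nmid j$ and $j \leq 2pr/3$. Put $h = \beta r + \alpha$. Then
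\[
\Big\| \frac{s(j)}{j} + \frac{s(hr)}{h} \Big\| = o(1).
\]
\end{lemma}

\begin{proof}
Apply proposition \ref{relation} with $j$ in place of $k$. Let $0 \leq m<g$.

If $jp^m \leq Q/2$, then the $m$th term is $p^{-m}s(j)/j$. Otherwise $Q/2 < jp^m \leq 2q/3$, so $|h_m| \geq q/3-1$. In that case both the $m$th term and $p^{-m}s(j)/j$ have norm $O(n/q)$.

Next, $jr \equiv h \pmod Q$. If $|h|p^m < Q/2$, then $h_{g+m} = hp^m$, and the term with index $g+m$ is $p^{-m}s(hr)/h$. Otherwise $p^m \gg r$, so $|h_{g+m}| \gg q$ by (\ref{residues}). In that case both this term and $p^{-m}s(hr)/h$ have norm $O(n/q)$.

Thus the sum in proposition \ref{relation} differs from $\lambda_g(s(j)/j + s(hr)/h)$ by an element of norm $O(nf/q)$.
\end{proof}

\begin{lemma} \label{cosets}
Let $k$ be the leading index. For large $r$ we have $n=k$, and $X = [x]_k$, $Y = [y]_k$ for some distinct $x,y \in C$.
\end{lemma}

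\begin{proof}
Put $d = n-k$. By lemma \ref{twovalues} we have $0 \leq d \leq 2$. Write $F_X = \sum a_iT^i$ and $F_Y = \sum a_i'T^i$, and put $\delta = a_n$ and $\delta' = a_n'$. The roots lie on the unit circle, so
\[
a_{n-i} = \delta\,\overline{a_i}, \qquad a_{n-i}' = \delta'\,\overline{a_i'}.
\]
Recall that $a_i = a_i'$ for $i<k$, and that $a_k \neq a_k'$. Taking $i=d$ shows that $a_d \neq 0$ and $\delta \neq \delta'$. For $d<i<k$ we also have $n-i<k$, so $(\delta-\delta')\overline{a_i} = 0$ and $a_i = 0$. Hence
\[
F_X = A + \delta T^kA^*, \qquad F_Y = A + \delta' T^kA^*,
\]
where $A = \sum_{i \leq d} a_iT^i$ and $A^* = \sum_{i \leq d} \overline{a_{d-i}}\,T^i$. The polynomials $A$ and $A^*$ are coprime, because $X$ and $Y$ are disjoint. Write $A^*/A = \sum b_iT^i$. The $b_i$ are algebraic integers, as $a_0=1$. Reading (\ref{log}) modulo $T^{2k}$ gives
\begin{equation} \label{coefficients}
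s(j)/j = (\delta'-\delta)\,b_{j-k} \qquad (k \leq j<2k).
\end{equation}

Suppose that $d \geq 1$. We claim that $d$ consecutive terms of the sequence $b_1, b_2, \ldots$ vanish. If $d=1$, this follows from (\ref{coefficients}) with $j=r$, since $s(r) = \sigma_r s(1) = 0$. If $d=2$, then $k=r-2$ and $p$ is odd, and it suffices to show that $s(j) = 0$ for $j=r+3$ and $j=r+4$. If $p \mid j$, then $j/p<k$ and $s(j) = \sigma_p s(j/p) = 0$. If $p \nmid j$, then lemma \ref{twoterm} gives
\[
\|s(j)/j\| \leq \frac{2n}{3r} + o(1) < 1 .
\]
By (\ref{coefficients}) the number $s(j)/j$ is an algebraic integer, so it is zero. This proves the claim.

For $i>d$ we have $b_i + a_1b_{i-1} + \cdots + a_db_{i-d} = 0$. As $a_d \neq 0$, this recurrence can be run in both directions, and so $b_i = 0$ for all $i \geq 1$. Then $A^*$ is a constant multiple of $A$, which contradicts coprimality.

Hence $d=0$, that is, $F_X = 1+\delta T^k$ and $F_Y = 1+\delta'T^k$. So $X$ and $Y$ are fibres of multiplication by $k$ over distinct points $x,y \in \mathcal{A}$. These points lie in $C$, since $qX=X$ and $qY=Y$.
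\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{squareupper}, it remains to rule out the pair in lemma \ref{cosets} for large $r$. For this pair $s(j) = 0$ unless $k \mid j$, and $s(mk) = k(e(mx)-e(my))$ for all $m \in \mathbb{Z}$.

Suppose that $k = r-2$. Apply lemma \ref{twoterm} with $j=k$, so that $h = 1-2r$. Since $k$ is prime to $r$ and $h \equiv -3 \pmod k$, we have $k \nmid hr$ and $s(hr) = 0$. Hence $\|s(k)/k\| = o(1)$, contradicting lemma \ref{leading}.

Suppose that $k = r-1$. We claim that
\begin{equation} \label{last}
e(mx) + e(-mry) = e(my) + e(-mrx) \qquad (m=1,2).
\end{equation}
If $m=1$, or if $m=2$ and $p$ is odd, apply lemma \ref{twoterm} with $j = mk$, so that $h = -mk$. It shows that the difference of the two sides of (\ref{last}) has norm $o(1)$. This difference is an algebraic integer, so it is zero. If $p=2$, the case $m=2$ follows from the case $m=1$ by applying $\sigma_2$.

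A multiset of two complex numbers is determined by its first two power sums. So (\ref{last}) says that the multisets $\{x,-ry\}$ and $\{y,-rx\}$ are equal. As $x \neq y$, we get $(r+1)x = 0$. Therefore $x \in (r-1)C$, and $X = [x]_{r-1}$ meets $C$. This contradicts (\ref{offgrid}), and (iii) is proved.

The last assertion of the theorem follows from (i)--(iii). Indeed the lower bounds are at least $p^{\lceil f/2 \rceil}/7$ for all but finitely many $q$, and $N(q) \geq 1$ always.
\end{proof}

\section{Appendix: the product formula} \label{appendix}

When $h$ divides $Q$, property (4) of section \ref{review} is the product formula of Davenport and Hasse \cite{DH}. We need it for all $h$ prime to $p$. In that generality it is a standard consequence of the inductivity of local constants, and we include the deduction.

Let $F$ be a nonarchimedean local field with residue field $\mathbb{F}$. Let $\Psi$ be an additive character which is trivial on the maximal ideal but not on the ring of integers. Give the maximal ideal volume $1$. Deligne (\cite{Deligne}, sections 4 and 5) attaches a constant $\epsilon_0(V,\Psi)$ to each virtual representation $V$ of the Weil group of $F$, with the following properties.
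\begin{itemize}
\item[(a)] It is multiplicative in $V$.
\item[(b)] Let $E/F$ be finite and separable, and let $V$ be a virtual representation of dimension $0$ of the Weil group of $E$. Then $\epsilon_0(Ind_{E/F}V,\Psi) = \epsilon_0(V,\Psi \circ Tr_{E/F})$.
\item[(c)] If $\theta$ is a character of $F^{\times}$ which is at most tamely ramified, then
\[
\epsilon_0(\theta,\Psi) = \sum_{z \in \mathbb{F}^{\times}} \theta^{-1}(z)\Psi(z).
\]
In particular this is $-1$ if $\theta$ is unramified.
\end{itemize}
If $E/F$ is tamely ramified, then $\Psi \circ Tr_{E/F}$ satisfies the same condition as $\Psi$. So (c) applies over $E$ as well.

\begin{proposition}
For $x \in C$ and $h$ prime to $p$, we have $\gamma([x]_h) = \chi_x(h)^{-1}\gamma(x)\gamma([0]_h)$.
\end{proposition}

\begin{proof}
Take $F = \mathbb{F}_q((\varpi))$, and let $\Psi$ induce $\psi$ on the residue field. Let $F_d$ be the unramified extension of degree $d$. Class field theory identifies the character group of tame inertia with $\mathcal{A}$. We normalise this so that a tame character $\theta$ of $F_d^{\times}$ corresponds to $y$ when $\theta^{-1}$ restricts to $\omega^{-(q^d-1)y}$ on $\mathbb{F}_{q^d}^{\times}$. The restriction to inertia of a tame representation $V$ is then a parameter $X(V)$. We first check that
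\begin{equation} \label{tame}
\epsilon_0(V,\Psi) = (-1)^{\dim V}\gamma(X(V)).
\end{equation}
By (a) we may assume that $V$ is irreducible. Then $V = Ind_{F_d/F}\theta$, and $X(V)$ is an orbit with $d$ elements. By (b) and (c),
\[
\epsilon_0(V,\Psi)/\epsilon_0(Ind_{F_d/F}1,\Psi) = \gamma(X(V)).
\]
The representation $Ind_{F_d/F}1$ is a sum of $d$ unramified characters, so its constant is $(-1)^d$. This proves (\ref{tame}).

Now let $E = F(\varpi^{1/h})$. Let $\theta$ be a tame character of $E^{\times}$ such that $\theta^{-1}$ restricts to $\chi_x$ on $\mathbb{F}_q^{\times}$. The tame inertia group of $E$ has index $h$ in that of $F$, and restriction of characters is multiplication by $h$ on $\mathcal{A}$. Since $E/F$ is totally ramified, it follows that $X(Ind_{E/F}\theta) = [x]_h$ and $X(Ind_{E/F}1) = [0]_h$. The character $\Psi \circ Tr_{E/F}$ induces $z \mapsto \psi(hz)$ on the residue field. Hence (\ref{tame}), (b) and (c) give
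\[
\frac{\gamma([x]_h)}{\gamma([0]_h)} = -\sum_{z \in \mathbb{F}_q^{\times}} \chi_x(z)\psi(hz) = \chi_x(h)^{-1}\gamma(x). \qedhere
\]
\end{proof}

\end{document}
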